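\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\freeloops}{\mathcal{L}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sma}{\wedge}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\crefname{thm}{Theorem}{Theorems}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}
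\crefname{defn}{Definition}{Definitions}
\crefname{rem}{Remark}{Remarks}
\numberwithin{equation}{section}

\title[Massey Powers and Free Loop Spaces]{Massey Powers and the Homology of Free Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mod $p$ homology of the free loop space of a simply connected space whose cohomology is exterior on generators of odd degrees $i_1\leq\dots\leq i_n$. We prove that the coB\"okstedt spectral sequence collapses if and only if the cochain algebra is formal, and if and only if the Massey powers of the generators of length a power of $p$ vanish. This determines the homology when $\sum i_j\leq (p+2)(i_1-1)+2$, and for all primes and degrees when $n\leq 3$. The first bound is optimal for every $p\geq(3i_1+1)/2$ and the second for every odd $p$. We also construct, at every prime, closed manifolds for which collapse fails.
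\end{abstract}
\maketitle

\section{Introduction}

The Betti numbers of the free loop space $\freeloops X=\mathrm{Map}(S^1,X)$, taken over any field, govern the existence of closed geodesics \cite{GM}, and its homology carries the operations of string topology \cite{CS}. A basic class of spaces for which one would like to know this homology consists of the simply connected spaces with
\begin{equation}\label{ext}
H^*(X;k)\cong\Lambda_k(x_1,\dots,x_n),\qquad |x_j|=i_j\text{ odd},\quad i_1\leq\dots\leq i_n .
\end{equation}
If the field $k$ has characteristic zero, then $X$ is rationally a product of odd spheres, and there is an isomorphism of graded vector spaces
\begin{equation}\label{formula}
H_*(\freeloops X;k)\cong\Lambda_k(y_1,\dots,y_n)\otimes k[w_1,\dots,w_n],\qquad |y_j|=i_j,\quad |w_j|=i_j-1 .
\end{equation}
In characteristic $p$, the right side of \eqref{formula} is the $E_2$-term of the coB\"okstedt spectral sequence \cite{BGHSZ}, and so it is a priori only an upper bound.

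Several conditions are known under which this bound is attained. Kuribayashi and Yamaguchi \cite{KY} treat one generator, and two generators with $p>3$ and $i_2\leq 2i_1-2$. Bohmann, Gerhardt, and Shipley \cite{BGS} use a Hopf structure on the spectral sequence to prove \eqref{formula} for any $n$, provided that
\[
i_n+\textstyle\sum_j i_j\leq p\,(i_1-1).
\]
The slightly larger range $\sum_j i_j\leq p(i_1-1)$ can be deduced from Anick's theorem \cite{Anick} that an $r$-connected complex of dimension at most $rp$ has a commutative cochain model; see \cite{Menichi,NT} for such uses of that theorem. The prime $2$ was studied by Smith \cite{Smith}, whose work we discuss in \cref{rem:smith}.

It is natural to ask whether any hypothesis is needed. In this paper we show that one is needed at every prime, and we identify the exact condition. It is expressed through the Massey powers $\langle x\rangle^N$ of Kraines \cite{Kraines66}, which we recall in \cref{sec:massey}.

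\begin{thm}\label{thm:criterion}
Let $k$ be a field of characteristic $p>0$ and let $X$ be a simply connected space satisfying \eqref{ext}, with generators chosen in $H^*(X;\F)$. The following are equivalent.
\begin{enumerate}
\item The isomorphism \eqref{formula} holds.
\item The coB\"okstedt spectral sequence for $\Sigma^\infty_+X$ collapses at $E_2$.
\item The associative differential graded algebra $C^*(X;\F)$ is formal.
\item For every $j$ and every power $p^s>2$, we have $0\in\langle x_j\rangle^{p^s}$.
\end{enumerate}
If these conditions fail and $p^s$ is the least power violating \textup{(4)}, then the first nonzero differential is $d_{p^s-1}$.
\end{thm}

This criterion gives new calculations beyond Anick's range, including some with no restriction on the prime.

\begin{thm}\label{thm:range}
Let $k$ be a field of characteristic $p>0$ and let $X$ be a simply connected space of finite type satisfying \eqref{ext}. Then \eqref{formula} holds in each of the following cases:
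\begin{enumerate}
\item[(a)] $\sum_j i_j\leq(p+2)(i_1-1)+2$;
\item[(b)] $n\leq3$;
\item[(c)] $H_*(X;\Z)$ has no $p$-torsion.
\end{enumerate}
\end{thm}

Part (c) is elementary and is presumably known to experts. We record it because it is used in the other proofs. Neither of the bounds in (a) and (b) can be raised.

\begin{thm}\label{thm:examples}
There are simply connected spaces of finite type satisfying \eqref{ext} but not \eqref{formula} of each of the following kinds.
\begin{enumerate}
\item[(a)] For every odd $i_1\geq3$ and every prime $p\geq(3i_1+1)/2$, a space with $\sum_j i_j=(p+2)(i_1-1)+3$.
\item[(b)] For every odd prime $p$, a closed manifold with four generators, of degrees $3$, $3$, $2p-1$, $2p+1$.
\item[(c)] For every prime $p$ and every power $p^s>2$, a closed manifold for which the first nonzero differential is $d_{p^s-1}$.
\end{enumerate}
\end{thm}

Thus, for $p\geq(3i_1+1)/2$, the least cohomological dimension of a counterexample to \eqref{formula} is exactly $(p+2)(i_1-1)+3$. For $p$ odd, the least number of generators of a counterexample is exactly four. We do not determine the least dimension in general for smaller primes, or the least number of generators at $p=2$. All of our calculations of $H_*(\freeloops X;k)$ are additive.

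Some of the ideas we use have a long history. The role of Massey powers of length $p^s$ in the homology of based loop spaces goes back to Kraines \cite{Kraines66,Kraines69}; see also Saneblidze \cite{San}. Munkholm \cite{Munkholm} used the homotopy commutativity of cochains to prove formality for polynomial cohomology, and the obstruction theory we use is Kadeishvili's \cite{Kad}. The proof of \cref{thm:range}(b) adapts the Hopf invariant argument of Adams and Atiyah \cite{AA}.

\subsection{Organization}
In \cref{sec:massey} we recall minimal models and Massey powers, and show that the Massey powers of the generators are the only obstructions to formality. In \cref{sec:ss} we relate them to differentials and prove \cref{thm:criterion}. \cref{sec:collapse} contains the proof of \cref{thm:range}. The examples of \cref{thm:examples} are constructed in \cref{sec:examples}.

\subsection{Conventions}
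Condition \eqref{ext}, the isomorphism \eqref{formula}, and the spectral sequence are insensitive to field extension. We therefore take $k=\F$, and use these coefficients unless others are shown. We say that $X$ \emph{has exterior cohomology} if it is simply connected and satisfies \eqref{ext}, and we then write $\Lambda=H^*(X)$. At $p=2$ this includes the requirement $x_j^2=0$. Integral finite type is used only in parts (b) and (c) of \cref{thm:range}, and in part (a) when $p=2$.

\section{Minimal models and Massey powers}\label{sec:massey}

In this section we attach to a space $X$ with exterior cohomology an invariant $N(X)$, which is infinite if $C^*(X)$ is formal and is a power of $p$ otherwise.

We begin with some standard facts, for which see \cite{Adams,FHT,Kad}. Let $Y$ be simply connected, with mod $p$ homology of finite type. The algebra $C_*(\Omega Y)$ has a \emph{minimal model}, that is, a quasi-isomorphism of differential graded algebras
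\[
M=(TV,\partial)\longrightarrow C_*(\Omega Y),\qquad V_q=\widetilde H_{q+1}(Y),
\]
where $\partial=\partial_2+\partial_3+\cdots$ and $\partial_r(V)\subset V^{\otimes r}$. It is homotopy equivalent to the cobar construction on the chains of $Y$. A map of spaces induces a map of minimal models whose linear part is the induced map on homology.

The transposes $\mu_r$ of the $\partial_r$ form a minimal $A_\infty$-model of $C^*(Y)$. Here $\mu_2$ is the cup product up to sign, and for $r\geq3$ the operation $\mu_r$ vanishes when one argument is the unit. The algebra $C^*(Y)$ is formal if and only if $M$ can be chosen with $\partial=\partial_2$. If $\partial_r=0$ for $2<r<N$, then $\mu_N$ is a Hochschild cocycle of $H^*(Y)$. If this cocycle is a coboundary, then a change of generators makes $\partial_N$ zero and leaves the lower terms unchanged.

We regard cohomology classes as linear forms on $V$. Classes of odd degree are then forms on the even part $V_{\ev}$, so permuting them introduces no signs.

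\begin{defn}\label{defn:massey}
Let $x\in H^{2m+1}(Y)$, let $t$ be a variable of degree $2m$, and let $N\geq2$. A \emph{defining system of length $N$} for $x$ is a map of differential graded algebras $\phi\colon M\to\F[t]/(t^N)$ such that $\phi(v)=x(v)t$ for $v\in V_{2m}$. Lift $\phi$ to a map of graded algebras $\tilde\phi\colon M\to\F[t]$. The \emph{value} of $\phi$ is the class $f\in H^{2mN+2}(Y)$ given by
\[
\tilde\phi(\partial v)=f(v)\,t^N,\qquad v\in V_{2mN+1}.
\]
The \emph{Massey power} $\langle x\rangle^N$ is the set of values of all defining systems of length $N$.
\end{defn}

The value does not depend on the lift, because $\partial v$ is decomposable. It is zero exactly when $\phi$ extends to a defining system of length $N+1$. By the Leibniz rule, $\tilde\phi\partial$ vanishes on decomposables of degree $2mN+1$. Values are therefore natural for maps of models, and any map of spaces $g$ satisfies
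\begin{equation}\label{natural}
g^*\langle x\rangle^N\subset\langle g^*x\rangle^N .
\end{equation}
For the same reason we may replace $M$ by the cobar construction. A defining system then becomes a sequence of cochains $a_1,\dots,a_{N-1}$ with $[a_1]=x$ and $\delta a_l=\pm\sum_i a_ia_{l-i}$. So, up to sign, $\langle x\rangle^N$ is the restricted Massey product of Kraines, and we have the following formula.

\begin{thm}[{Kraines \cite[Theorem 14]{Kraines66}}]\label{thm:kraines}
If $p$ is odd and $x\in H^{2m+1}(Y)$, then $\langle x\rangle^p$ consists of the single class $\pm\beta P^mx$.
\end{thm}

Now let $X$ have exterior cohomology. Put $\tau=\sum_jx_jt_j$, where the $t_j$ are commuting variables. Let $\Gamma^r$ be the span of the coefficients of the polynomial $[\tau|\cdots|\tau]$ of length $r$ in the bar construction of $\Lambda$. In every characteristic, the subcomplex $\Lambda\otimes\Gamma^*\otimes\Lambda$ of the two-sided bar construction is the Koszul resolution of $\Lambda$ as a bimodule. Since $\Lambda$ is graded commutative, it follows that
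\begin{equation}\label{koszul}
\HH_r(\Lambda)\cong\Lambda\otimes\Gamma^r\qquad\text{and}\qquad\HH^r(\Lambda,\Lambda)\cong\Hom(\Gamma^r,\Lambda),
\end{equation}
the second isomorphism being given by restriction of cocycles.

\begin{prop}\label{prop:additive}
Let $X$ have exterior cohomology, let $N\geq3$, and suppose that $\partial_r=0$ for $2<r<N$. For a class $x$ of odd degree put $\theta(x)=\mu_N(x,\dots,x)$.
\begin{enumerate}
\item The set $\langle x\rangle^N$ consists of the single class $\theta(x)$.
\item If $N$ is not a power of $p$, then $\theta=0$.
\item The cocycle $\mu_N$ is a coboundary if and only if $\theta(x_j)=0$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S=\Sym(V_{\ev})$, with augmentation ideal $\mathfrak m$. Let $\pi\colon M\to S$ be the algebra map that is the identity on $V_{\ev}$ and zero on $V_{\odd}$. Every map of graded algebras from $M$ to an evenly graded commutative algebra factors through $\pi$. Odd classes in $\Lambda$ anticommute and square to zero, so $\pi\partial_2=0$. Hence, for $v\in V$,
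\begin{equation}\label{leading}
\pi\partial v\equiv F(v)\pmod{\mathfrak m^{N+1}},\qquad\text{where } F(v)=\pi\partial_Nv\in\Sym^N(V_{\ev}).
\end{equation}
Thus every map of graded algebras $M\to\F[t]/(t^N)$ commutes with the differentials. If its linear term in $t$ is $x$, then its value sends $v$ to the polynomial $F(v)$ evaluated at $x$. This proves (1).

The Alexander--Whitney diagonal of $C_*(\Omega X)$ is a map of differential graded algebras. It lifts up to homotopy to such a map $\triangle\colon M\to M\otimes M$. The two composites of $\triangle$ with the augmentation are homotopic to the identity, so by minimality their linear parts are the identity. Therefore
\[
\triangle v=v\otimes1+1\otimes v+(\text{terms with at least two letters}).
\]
Write $(\pi\otimes\pi)\triangle=\triangle'\pi$ for an algebra map $\triangle'\colon S\to S\otimes S$, and let $\mathfrak n$ be the augmentation ideal of $S\otimes S$. We apply $\pi\otimes\pi$ to the equation $\triangle\partial v=\partial\triangle v$ and reduce modulo $\mathfrak n^{N+1}$. The left side becomes the standard coproduct of the polynomial $F(v)$. On the right side, \eqref{leading} and the Leibniz rule show that terms with at least two letters contribute zero. What remains is $F(v)\otimes1+1\otimes F(v)$.

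So $F(v)$ is an additive polynomial which is homogeneous of degree $N$. Such a polynomial is zero unless $N$ is a power of $p$, and in that case it is a linear combination of $N$th powers of the variables. This proves (2), and shows that
\[
\mu_N(\tau,\dots,\tau)=\textstyle\sum_j\theta(x_j)\,t_j^N .
\]
Part (3) now follows from \eqref{koszul}.
\end{proof}

\begin{defn}
For $X$ with exterior cohomology, let $N(X)$ be the least $N\geq3$ such that $0\notin\langle x_j\rangle^N$ for some $j$. If there is no such $N$, put $N(X)=\infty$.
\end{defn}

\begin{cor}\label{cor:order}
Let $X$ have exterior cohomology.
\begin{enumerate}
\item There is a minimal model with $\partial_r=0$ for $2<r<N(X)$.
\item If $x$ has odd degree and $N$ is an integer with $3\leq N\leq N(X)$, then $\langle x\rangle^N$ is a single class. This class is zero if $N<N(X)$.
\item The algebra $C^*(X)$ is formal if and only if $N(X)=\infty$. If $N(X)$ is finite, it is a power of $p$.
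\end{enumerate}
In particular, $N(X)$ does not depend on the choice of generators.
\end{cor}

\begin{proof}
Suppose that $\partial_r=0$ for $2<r<N$ and that $N<N(X)$. By \cref{prop:additive}, all $\theta(x_j)$ vanish and $\mu_N$ is a coboundary, so we can remove $\partial_N$. Since $V$ is finite dimensional and lies in positive degrees, $\partial_r=0$ for all large $r$ in any model. Finitely many steps therefore give (1). The other statements follow by applying \cref{prop:additive} to this model, or to a model with $\partial=\partial_2$ when $C^*(X)$ is formal.
\end{proof}

\section{Differentials in the coB\"okstedt spectral sequence}\label{sec:ss}

In this section we show that the first nonzero Massey power always produces a differential.

The coB\"okstedt spectral sequence for $\Sigma^\infty_+X$ is the homology spectral sequence of the cosimplicial space $X^{S^1_\bullet}$. When $X$ has exterior cohomology, its $E_2$-term is the right side of \eqref{formula}. This is finite dimensional in each total degree, and the spectral sequence converges to $H_*(\freeloops X)$; see \cite[Corollary 4.5 and Proposition 5.1]{BGHSZ}.

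We work with its linear dual. Under the comparison of Jones \cite{Jones}, this is the spectral sequence of the length filtration on the Hochschild complex of $C^*(X)$. It has the form
\[
E_2=\HH_*(\Lambda)\cong\Lambda\otimes\Gamma^*\ \Longrightarrow\ H^*(\freeloops X),
\]
and $d_r$ lowers length by $r$. We write $\gamma_r(x_j)$ for the class of the cycle $1[x_j|\cdots|x_j]$ of length $r$.

\begin{thm}\label{thm:differential}
Let $X$ have exterior cohomology and put $N=N(X)$. Then $d_r=0$ for $2\leq r<N-1$. If $N$ is finite and $\langle x_j\rangle^N=\{f_j\}$, then
\[
d_{N-1}\gamma_N(x_j)=\pm\sum_l\frac{\partial f_j}{\partial x_l}\,\gamma_1(x_l),
\]
and this class is nonzero whenever $f_j\neq0$.
\end{thm}

\begin{proof}
From $E_2$ on, the spectral sequence can be computed from the Hochschild complex of any $A_\infty$-model of $C^*(X)$. We use the model of \cref{cor:order}(1). The Hochschild differential is then $b_2+b_N+b_{N+1}+\cdots$, where $b_r$ is built from $\mu_r$ and lowers length by $r-1$. Hence $E_2=E_{N-1}$, and $d_{N-1}$ is induced by $b_N$.

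Because $\mu_N$ vanishes when one argument is the unit,
\[
b_N\big(1[x_j|\cdots|x_j]\big)=\pm1[\mu_N(x_j,\dots,x_j)]=\pm1[f_j].
\]
The map $f\mapsto1[f]$ is a derivation from $\Lambda$ to $\HH_1(\Lambda)$, which is the free $\Lambda$-module on the classes $\gamma_1(x_l)$. This gives the formula. Finally, $f_j$ is a combination of square-free monomials of positive degree. If it is nonzero, then so is one of its partial derivatives.
\end{proof}

\begin{proof}[Proof of \cref{thm:criterion}]
Conditions (1) and (2) are equivalent by counting dimensions. By \cref{thm:differential}, condition (2) holds if and only if $N(X)=\infty$. By \cref{cor:order}, the same is true of (3) and of (4). If $N(X)$ is finite, it is the least power of $p$ violating (4), and \cref{thm:differential} identifies the first nonzero differential.
\end{proof}

In a large range the criterion involves only primary operations.

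\begin{cor}\label{cor:primary}
Let $p$ be odd, let $X$ have exterior cohomology, and write $i_j=2m_j+1$. If \eqref{formula} holds, then $\beta P^{m_j}x_j=0$ for all $j$. The converse is true when $\sum_ji_j\leq p^2(i_1-1)+1$.
\end{cor}

\begin{proof}
The first statement follows from \cref{thm:criterion,thm:kraines}. For $s\geq2$, the class $\langle x_j\rangle^{p^s}$ lies in degree at least $p^2(i_1-1)+2$, and $\Lambda$ vanishes above degree $\sum_ji_j$. This gives the converse.
\end{proof}

\section{Collapse results}\label{sec:collapse}

In this section we prove \cref{thm:range}. Throughout, $X$ has exterior cohomology and $i_j=2m_j+1$.

We need a description of $H=H_*(\Omega X)$. Filtering the minimal model by word length gives a multiplicative spectral sequence starting from $\mathrm{Ext}_\Lambda(\F,\F)=\F[w_1,\dots,w_n]$, with $|w_j|=2m_j$. It collapses because it lies in even degrees. So $H$ has a filtration whose associated graded algebra is polynomial. Lifting the $w_j$ to $H$, we obtain three facts:
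\begin{itemize}
\item the ordered monomials $w_1^{e_1}\cdots w_n^{e_n}$ form a basis of $H$;
\item $H$ has no zero divisors;
\item each commutator $[w_a,w_b]$ is a combination of ordered monomials of length at least three.
\end{itemize}
The main work is in the following proposition, whose proof we postpone.

\begin{prop}\label{prop:three}
Suppose that $X$ has finite type, $n=3$, and $m_3=m_1+m_2$. Then $H_*(\Omega X;\F)$ is commutative.
\end{prop}

\begin{proof}[Proof of \cref{thm:range}]
We start with (c). Lift the $x_j$ to $H^*(X;\Z_{(p)})$. The square-free monomials in the lifts form a basis by Nakayama's lemma, so $H^*(X;\Q)$ is exterior on generators of the same degrees. Hence \eqref{formula} holds over $\Q$. Since $\freeloops X$ has finite type, its mod $p$ Betti numbers are at least its rational ones. They are also at most those of the $E_2$-term, so equality holds.

For (b), we may now assume that $X$ has $p$-torsion. The first nonzero differential in the Bockstein spectral sequence is a derivation of $\Lambda$, so it is nonzero on some generator. Its value there has even degree, and is therefore a combination of products of two generators of lower degree. This forces $n=3$ and $i_3+1=i_1+i_2$, that is, $m_3=m_1+m_2$. By \cref{prop:three}, $H$ is commutative, and so it is the polynomial algebra on $w_1,w_2,w_3$.

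Take a minimal model as in \cref{cor:order}(1). It has generators $v_j$ of degree $2m_j$, generators $v_{ab}$ of degree $2m_a+2m_b+1$, and one generator of degree $4m_3+2$. For degree reasons the $v_j$ are cycles, and each $\partial v_{ab}$ is a noncommutative polynomial in $v_1,v_2,v_3$ alone. We may take $w_j=[v_j]$, and then $\partial v_{ab}$ is a relation among the $w_j$. Since $H$ is polynomial, $\pi\partial v_{ab}=0$. By \eqref{leading}, no Massey power of length $N(X)$ can be nonzero. Thus $N(X)=\infty$, and (b) follows from \cref{thm:criterion}.

Finally we prove (a). Put $D=\sum_ji_j$ and $r=i_1-1$, and assume that $D\leq(p+2)r+2$. If $p=2$, then $D<4i_1$, so $n\leq3$ and (b) applies. Let $p$ be odd and suppose that \eqref{formula} fails. Since $p+2<p^2$, \cref{cor:primary} gives a class $u=P^{m_j}x_j$ with $\beta u\neq0$. Its degree is at least $pr+1$.

By Poincar\'e duality in $\Lambda$, there is a class $z$ such that $(\beta u)z$ is nonzero of degree $D$. We have $uz\in\Lambda^{D-1}=0$, so $\beta(uz)=0$ and therefore $\beta z\neq0$. Hence $\beta x_l\neq0$ for some generator with $i_l\leq|z|$. The class $\beta x_l$ has even degree and so is decomposable, which gives $i_l+1\geq2i_1$. We conclude that
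\[
D=|u|+1+|z|\geq(pr+1)+1+(2r+1)=(p+2)r+3,
\]
a contradiction.
\end{proof}

It remains to prove \cref{prop:three}. We first use integral homology to reduce to a single possible relation, and then exclude that relation using $K$-theory.

\begin{proof}[Proof of \cref{prop:three}]
Let $R=\Z_{(p)}$ and $B=H_*(\Omega X;R)$. Since $H$ lies in even degrees, $B$ is a free $R$-module with $B/p=H$. Lift the $w_j$ to $B$, so that their ordered monomials form a basis. By the Milnor--Moore theorem \cite{MM}, $B\otimes\Q$ is the enveloping algebra of a graded Lie algebra $\mathfrak g$. Comparing Poincar\'e series shows that $\mathfrak g$ has a basis in degrees $2m_1,2m_2,2m_3$.

The class $w_1$ is primitive, and $w_2$ differs from a primitive by a rational polynomial in $w_1$. Hence $z=[w_1,w_2]$ is primitive, and it is central for degree reasons. If $z=0$, then $\mathfrak g$ is abelian and we are done. So assume that $z\neq0$.

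\emph{Step 1: homology.} Expand $z$ in the basis of $B$:
\[
z=\kappa w_3+c\,w_1^\nu+e\,w_1w_2+g\,w_2^2 .
\]
Here $\nu=m_3/m_1$, the term with $c$ is absent unless $\nu$ is an integer, and the term with $g$ is absent unless $m_1=m_2$. The Poincar\'e--Birkhoff--Witt theorem gives $\kappa\neq0$. The coefficients of monomials of length at most two lie in $pR$. In particular $p\mid\kappa$.

Since $z$ is primitive, the reduced coproduct of $cw_1^\nu+ew_1w_2+gw_2^2$ is divisible by $\kappa$. The coefficient of $w_1\otimes w_2$ shows that $\kappa\mid e$. After changing $w_3$ by a multiple of $w_1w_2$, we may therefore assume that $e=0$. The coefficients of $w_1\otimes w_1^{\nu-1}$ and $w_2\otimes w_2$ then show that $\kappa\mid\nu c$ and $\kappa\mid2g$. Solving for $w_3$, we find
\[
[w_1,w_3]=-\frac{2g}{\kappa}\,w_2z,\qquad[w_2,w_3]=\frac{\nu c}{\kappa}\,w_1^{\nu-1}z .
\]
Both commutators lie in $Bz$, so it suffices to prove that $z\in pB$.

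Suppose that $z\notin pB$. Then $c$ is a unit and $\nu\geq3$, so $m_1<m_2$ and $g=0$. As $z\equiv cw_1^\nu$ is primitive modulo $p$, we have $\nu=p^s$ for some $s\geq1$.

\emph{Step 2: $K$-theory.} The Atiyah--Hirzebruch spectral sequence for $L=K_0(\Omega X)\otimes R$ collapses. The Chern character therefore embeds $L$ as a subring of $B\otimes\Q$, and the associated graded of $L$ for the filtration by top degree is $B$. Choose $W_j\in L$ with top component $w_j$ and no constant term. Their ordered monomials form an $R$-basis of $L$.

The element $a=W_1$ equals $w_1$, and $W_2-w_2$ is a rational polynomial in $a$. So $[a,W_2]=z$, and $z$ lies in $L$. Expanding it in the basis gives
\[
z=\kappa W_3+h(a)+\lambda W_2,
\]
where $\lambda\in R$, and $h\in R[a]$ has degree $\nu$, leading coefficient $c$, and $h(0)=0$.

The associated graded of $L/p$ is $H$, which has no zero divisors, and $z$ is nonzero in $L/p$. Consequently, if $y\in L\otimes\Q$ and $yz\in L$, then $y\in L$. Applying this to $[a,W_3]=-\kappa^{-1}\lambda z$ shows that $\kappa\mid\lambda$. After changing $W_3$ by a multiple of $W_2$, we may assume that $\lambda=0$. Applying it next to $[W_2,W_3]=\kappa^{-1}h'(a)z$ shows that $\kappa\mid h'(0)$. In summary,
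\begin{equation}\label{W3}
W_3=\kappa^{-1}\big(z-h(a)\big),\qquad p\mid\kappa,\qquad p\mid h'(0).
\end{equation}

Let $u\colon L\to R$ take the value $1$ on $a^{\nu/p}$ and $0$ on the other basis monomials. Restrict $u$ to a finite skeleton of $\Omega X$ of even dimension greater than $2m_3$. There it is an element of $K^0\otimes R$, so the Adams operation satisfies $\psi^pu\equiv u^p\pmod p$. We evaluate both sides on $W_3$.

The classes $a$ and $z$ are primitive and $\langle u,1\rangle=0$. Hence $u^p$ vanishes on $z$ and on $a^i$ for $i\neq\nu$, and
\[
\langle u^p,W_3\rangle=-\frac c\kappa\cdot\frac{\nu!}{((\nu/p)!)^p}.
\]
The multinomial coefficient is divisible by $p$ exactly once, because $\nu=p^s$. The left side lies in $R$ and $p\mid\kappa$. It follows that $\kappa$ is $p$ times a unit, and that $\langle u^p,W_3\rangle$ is a unit.

On the other hand, $\langle\psi^pu,W_3\rangle=\langle u,\Psi W_3\rangle$, where $\Psi$ multiplies $H_{2q}(\Omega X;\Q)$ by $p^q$. By \eqref{W3},
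\[
\Psi W_3=\kappa^{-1}\big(p^{m_3}z-h(p^{m_1}a)\big).
\]
Since $m_3\geq2$, $h(0)=0$ and $p\mid h'(0)$, the expression in parentheses lies in $p^2L$. Thus $\langle\psi^pu,W_3\rangle\in pR$, a contradiction.
\end{proof}

\section{Examples of non-collapse}\label{sec:examples}

In this section we prove the three parts of \cref{thm:examples}. The first two are detected by $\beta P^m$. For these we use the following classical facts at an odd prime $p$, with $q=2p-2$; see \cite[Chapter XIII]{Toda}.
\begin{itemize}
\item The first $p$-torsion in the stable stems is a group $\Z/p$ in degree $q-1$, detected by $P^1$. The next occurs in degree $2q-1$.
\item The stabilization map $\pi_{2m+1+i}(S^{2m+1})\to\pi_i^s$ is a $p$-local isomorphism for $i<(m+1)q-2$, and a $p$-local surjection for $i=(m+1)q-2$.
\item For $0<i<pq-2$, the group $\pi_{3+i}(S^3)$ has no $p$-torsion unless $i\equiv-1$ or $-2$ modulo $q$.
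\end{itemize}

\begin{prop}\label{prop:extremal}
Let $m\geq1$ and let $p\geq3m+2$ be prime. There is a space $X$ of finite type with exterior cohomology, with $i_1=2m+1$ and $\sum_ji_j=2m(p+2)+3$, having a generator $x$ of degree $2m+1$ such that $\beta P^mx\neq0$.
\end{prop}

\begin{proof}
We construct $X$ as a spherical fibration. Let $Y$ be the pullback of the unit tangent bundle of $S^{4m+2}$ along a map $S^{2m+1}\times S^{2m+1}\to S^{4m+2}$ of degree $p$. Its Euler number is $2p$. So $H^*(Y)$ is exterior on classes $a,b,c$ of degrees $2m+1$, $2m+1$, $4m+1$, and we may scale $c$ so that $\beta c=ab$. Put
\[
Z_1=Y\times S^{q-4m-1},\qquad Z_j=S^{2m+1}\times S^{q-2m-1}\quad(2\leq j\leq m),
\]
and let $Z=Z_1\times\dots\times Z_m$. The hypothesis on $p$ says that $q-4m-1\geq2m+1$. Thus $Z$ has exterior cohomology on generators of degree at least $2m+1$, and $\dim Z=mq+4m+2$. Let $u_1\in H^q(Z_1)$ be the product of $c$ with the generator of $H^{q-4m-1}(S^{q-4m-1})$. For $j\geq2$, let $u_j\in H^q(Z_j)$ be the top class.

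Let $BSF(l)$ classify oriented fibrations with fiber $S^l$ and a section, and let $BSF$ be the stable version. The Wu classes $q_i$ are defined by $P^iU=q_iU$, where $U$ is the Thom class. By the first fact above, $q_1\colon BSF_{(p)}\to K(\F,q)$ is $2q$-connected. Since $\dim Z_j<2q$, there is a map $Z_j\to BSF_{(p)}$ with total Wu class $1+u_j$. The external Whitney sum of these is a map $Z\to BSF_{(p)}$ with
\[
q_m=u_1u_2\cdots u_m .
\]
By the second fact, $BSF(2m+1)_{(p)}\to BSF_{(p)}$ is $((m+1)q-1)$-connected. Since $\dim Z\leq(m+1)q-1$, our map lifts to $BSF(2m+1)_{(p)}$. The space $BSF(2m+1)$ is simply connected with finite homotopy groups, so it is the product of its localizations. We therefore obtain a fibration $S^{2m+1}\to X\to Z$ with a section, and with $q_m$ as above.

Let $x\in H^{2m+1}(X)$ be the image of the Thom class. Then $H^*(X)=H^*(Z)\otimes\Lambda(x)$, and the degrees of the generators add up to $mq+6m+3=2m(p+2)+3$. The Thom class is integral, so
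\[
\beta P^mx=\beta(q_m)\,x=(\beta u_1)u_2\cdots u_m\,x\neq0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:four}
For every odd prime $p$ there is a closed manifold $X$ with exterior cohomology on generators of degrees $3,3,2p-1,2p+1$, having a generator $x$ of degree $3$ such that $\beta P^1x\neq0$.
\end{prop}

\begin{proof}
We first construct an $S^{2p+1}$-bundle $Y'\to S^{2p+2}$ and a principal $S^3$-bundle $X'\to Y'$ with two properties. The Euler number of $Y'$ is divisible by $p$ exactly once, and the restriction of $X'$ to a fiber $S^{2p+1}$ is classified by an element of $\pi_{2p}(S^3)$ detected by $P^1$.

For $p=3$, let $X'$ be the principal $Sp(2)$-bundle over $S^8$ given by a generator of $\pi_7(Sp(2))$, and put $Y'=X'/Sp(1)$. The bundle $Sp(2)\to S^7$ is classified by a generator of $\pi_6(S^3)=\Z/12$. Hence the Euler number of $Y'$ is $\pm12$, and both properties hold.

For $p\geq5$, let $Y'$ be the pullback of the unit tangent bundle of $S^{2p+2}$ along a self-map of degree $p$. It has a cell structure $S^{2p+1}\cup_{2p}e^{2p+2}\cup e^{4p+3}$. An element of order $p$ in $\pi_{2p+1}(BS^3)$ extends over the Moore space $S^{2p+1}\cup_pe^{2p+2}$, and through it over the $(2p+2)$-skeleton of $Y'$. The obstruction on the top cell lies in $\pi_{4p+1}(S^3)$. It comes from a homotopy group of the Moore space, so its order is a power of $p$. By the third fact above, it vanishes. This defines $X'$.

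In both cases $H^3(X')$ and $H^{2p+1}(X')$ are one-dimensional, spanned by classes $x$ and $y$. Restricting over a fiber of $Y'$ shows that $P^1x$ is a nonzero multiple of $y$. The condition on the Euler number shows that $\beta y$ is a nonzero multiple of the class coming from $S^{2p+2}$. Let $X$ be the pullback of $X'\to S^{2p+2}$ along a map $S^3\times S^{2p-1}\to S^{2p+2}$ of degree one. By the Leray--Hirsch theorem, $H^*(X)$ is exterior on $x$, $y$, and the two generators of the base. The class $\beta P^1x$ is a nonzero multiple of the product of the last two.
\end{proof}

By \cref{cor:primary}, these two propositions prove parts (a) and (b) of \cref{thm:examples}. Part (c) follows from \cref{thm:differential} and the next result.

\begin{prop}\label{prop:all}
For every prime $p$ and every power $p^s>2$, there is a closed manifold $X$ with exterior cohomology such that $N(X)=p^s$.
\end{prop}

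\begin{proof}
Put $l=(p+1)p^s$, $G=SU(l+1)$, $A=\mathbb{C}P^l$, and $Z=G\times G$. The standard representation defines a class in $K^{-1}(G)$. Let $\xi\in\widetilde K^0(G\sma G)$ be its external square. Restrict $\xi$ along the usual map $\Sigma A\to G$ in each factor. Under Bott periodicity, the result is, up to sign, the class
\[
\zeta=(\eta-1)\otimes(\eta-1)\in\widetilde K^0(A\sma A),
\]
where $\eta$ is the Hopf line bundle. Represent $\xi$ by an $SU(\rho)$-bundle with $\rho>\dim Z$, and pull it back to $Z$. For $e\geq1$, let $X_e\to Z$ be the principal bundle associated to the sum of $p^e$ copies of it, with structure group $G_e=SU(p^e\rho)$. We show that $X_s$ has the required properties.

\emph{Step 1: cohomology.} The ring $H^*(Z;\Z)$ is exterior on odd generators. So if $y$ is a sum of classes of positive even degree, then $y^i$ is divisible by $i!$. The binomial theorem now gives $c(\xi)^{p^e}\equiv1\pmod{p^e}$, so the Chern classes of $X_e$ vanish modulo $p^e$.

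A null-homotopy of $c_{i+1}\colon Z\to K(\Z/p^e,2i+2)$ gives a map of principal fibrations from $X_e$ to $Z\times K(\Z/p^e,2i+1)$. Let $x_{(i)}\in H^{2i+1}(X_e)$ be the mod $p$ reduction of the resulting class. The action map $\alpha\colon X_e\times G_e\to X_e$ satisfies
\begin{equation}\label{coaction}
\alpha^*x_{(i)}=x_{(i)}\otimes1+1\otimes\bar x_{(i)},
\end{equation}
where $\bar x_{(i)}\in H^*(G_e)$ is the suspension of the universal class $c_{i+1}$. By the Leray--Hirsch theorem, $H^*(X_e)$ is free over $H^*(Z)$ on the square-free monomials in the $x_{(i)}$. It then follows from \eqref{coaction} that a class $y$ with $\alpha^*y=y\otimes1$ lies in $H^*(Z)$.

If $p$ is odd, $H^*(X_e)$ is therefore exterior. If $p=2$ and $e\geq2$, all the generators lift modulo $4$, so $\Sq^1=0$ on $H^*(X_e)$. Every odd class $x$ then satisfies $x^2=\Sq^1\Sq^{|x|-1}x=0$. Thus $X_e$ has exterior cohomology whenever $p^e>2$.

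\emph{Step 2: $N(X_e)\geq p^e$ whenever $p^e>2$.} For the least such $e$, this follows from \cref{cor:order}(3). Assume it for some $e$, and suppose that $N=N(X_{e+1})\leq p^e$.

The inclusion $j\colon X_e\to X_{e+1}$ is equivariant along the block diagonal map $G_e\to G_{e+1}$. This map kills each $\bar x_{(i)}$, since it sends the universal Chern class $c_{i+1}$ to $pc_{i+1}$ plus decomposables. By \eqref{coaction}, $j^*x_{(i)}$ is invariant, and so it lies in $H^*(Z)$. Consider the map
\[
g\colon X_e\times G_{e+1}\to X_{e+1},\qquad g(y,\gamma)=j(y)\gamma .
\]
We have $g^*x_{(i)}=j^*x_{(i)}\otimes1+1\otimes\bar x_{(i)}$. Hence $g^*$ is injective, and its image consists of classes pulled back from $Z\times G_{e+1}$.

The spaces $Z\times G_{e+1}$ and $G_{e+1}$ have no torsion. By \cref{thm:range}(c), \cref{thm:criterion} and \cref{cor:order}, all their Massey powers vanish. Applying \eqref{natural} to the projections gives $N(X_e\times G_{e+1})\geq p^e\geq N$. So $N$-fold Massey powers on $X_e\times G_{e+1}$ are single classes, and they vanish on classes pulled back from $Z\times G_{e+1}$. Since $g^*$ is injective, \eqref{natural} shows that the $N$-fold Massey powers of all generators of $H^*(X_{e+1})$ vanish. This contradicts the choice of $N$. Therefore $N(X_{e+1})>p^e$, and hence $N(X_{e+1})\geq p^{e+1}$.

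\emph{Step 3: $N(X_s)\leq p^s$.} Suppose not. Then $x=x_{(p+1)}$ has a defining system of length $p^s+1$. On homology this gives an algebra map $H_*(\Omega X_s)\to\F[t]/(t^{p^s+1})$, which we regard as a class
\[
\omega=1+\omega_1t+\omega_2t^2+\cdots\in H^*(\Omega X_s)[t]/(t^{p^s+1}).
\]
Up to sign, $\omega_1$ is the cohomology suspension of $x$. Since $\omega$ comes from an algebra map, $f\mapsto f^*\omega$ is a homomorphism from $[A\times A,\Omega X_s]$ to the group of units of the commutative ring $H^*(A\times A)[t]/(t^{p^s+1})$. In particular, it is trivial on commutators.

The bundle $X_s$ is trivialized over $G\vee G$, which gives a map $\Sigma A\vee\Sigma A\to X_s$. Let $f_1,f_2\colon A\times A\to\Omega X_s$ be the adjoints of its two components, composed with the two projections. Their commutator factors through $A\sma A$, where it is adjoint to the generalized Whitehead product
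\[
\Sigma A\sma A\longrightarrow\Sigma A\vee\Sigma A\longrightarrow X_s .
\]
The mapping cone of the first map is $\Sigma A\times\Sigma A$ \cite{Arkowitz}. Comparing our section over the wedge with a section over the cone shows that this composite is homotopic to the clutching function $\Sigma A\sma A\to G_s$ followed by the inclusion $\iota$ of the fiber. Thus the commutator of $f_1$ and $f_2$ is $\Omega\iota\circ(\pm p^s\zeta)$. Here we use Bott periodicity to identify $[A\times A,\Omega G_s]$ with $\widetilde K^0(A\times A)$.

Put $y=(\Omega\iota\circ\zeta)^*\omega_1$. Triviality on this commutator gives
\[
1=\big((\Omega\iota\circ\zeta)^*\omega\big)^{p^s}=1+y^{p^s}t^{p^s}.
\]
Up to sign, $y$ is the class $c_{p+2}$ of the bundle over $\Sigma^2(A\times A)$ corresponding to $\zeta$. Products vanish in a suspension, so this class is $\pm(p+1)!\,\ch_{p+1}(\zeta)$. Writing $H^*(A\times A)=\F[a,b]/(a^{l+1},b^{l+1})$, we obtain
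\[
\pm y=(a+b)^{p+1}-a^{p+1}-b^{p+1}=a^pb+ab^p .
\]
By our choice of $l$, the class $y^{p^s}$ is nonzero. This contradiction completes the proof.
\end{proof}

\begin{rem}\label{rem:smith}
In \cite[\S3]{Kuribayashi}, the collapse theorem of Smith \cite{Smith} is quoted as saying that the Eilenberg--Moore spectral sequence for $\freeloops X$ collapses whenever $H^*(X;\mathbb F_2)$ is exterior and $\Sq^1=0$. For $p=2$, the manifolds $X_s$ satisfy both hypotheses by Step 1. So the statement cannot hold in the form quoted there.

The failure of \eqref{formula} for $X_s$ can also be checked without \cref{sec:massey,sec:ss}. Since $(p+1)!\,\ch_{p+1}(\zeta)$ is nonzero modulo $p$, so is some $c_i(\zeta)$ with $1\leq i\leq p+1$. Hence $c(p^s\zeta)=c(\zeta)^{p^s}\neq1$ modulo $p$. The map $H_*(\Omega G_s)\to H_*(\Omega X_s)$ is injective, because the fiber and base of $\Omega X_s\to\Omega Z$ have homology only in even degrees. The commutator in Step 3 is therefore nonzero on reduced homology, and $H_*(\Omega X_s)$ is not commutative. But commutators map to zero in $H_*(\freeloops X_s)$. So the Serre spectral sequence of $\Omega X_s\to\freeloops X_s\to X_s$ does not collapse, and $H_*(\freeloops X_s)$ is strictly smaller than the right side of \eqref{formula}.
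\end{rem}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem{AA} J.~F. Adams and M.~F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. Oxford \textbf{17} (1966), 31--38.

\bibitem{Anick} D.~J. Anick, \emph{Hopf algebras up to homotopy}, J. Amer. Math. Soc. \textbf{2} (1989), 417--453.

\bibitem{Arkowitz} M. Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. \textbf{12} (1962), 7--23.

\bibitem{BGHSZ} A.~M. Bohmann, T. Gerhardt, A. H{\o}genhaven, B. Shipley, and S. Ziegenhagen, \emph{Computational tools for topological coHochschild homology}, Topology Appl. \textbf{235} (2018), 185--213.

\bibitem{BGS} A.~M. Bohmann, T. Gerhardt, and B. Shipley, \emph{Topological coHochschild homology and the homology of free loop spaces}, arXiv:2105.02267.

\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

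\bibitem{FHT} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Differential graded algebras in topology}, Handbook of Algebraic Topology, North-Holland, 1995, 829--865.

\bibitem{GM} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geometry \textbf{3} (1969), 493--510.

\bibitem{Jones} J.~D.~S. Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. \textbf{87} (1987), 403--423.

\bibitem{Kad} T. Kadeishvili, \emph{The structure of the $A(\infty)$-algebra, and the Hochschild and Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze \textbf{91} (1988), 19--27.

\bibitem{Kraines66} D. Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. \textbf{124} (1966), 431--449.

\bibitem{Kraines69} D. Kraines, \emph{Primitive chains and $H_*(\Omega X)$}, Topology \textbf{8} (1969), 31--38.

\bibitem{Kuribayashi} K. Kuribayashi, \emph{The Hochschild cohomology ring of the singular cochain algebra of a space}, Ann. Inst. Fourier \textbf{61} (2011), 1779--1805; arXiv:1006.0884.

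\bibitem{KY} K. Kuribayashi and T. Yamaguchi, \emph{The cohomology algebra of certain free loop spaces}, Fund. Math. \textbf{154} (1997), 57--73.

\bibitem{Menichi} L. Menichi, \emph{On the cohomology algebra of a fiber}, Algebr. Geom. Topol. \textbf{1} (2001), 719--742.

\bibitem{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Munkholm} H.~J. Munkholm, \emph{The Eilenberg--Moore spectral sequence and strongly homotopy multiplicative maps}, J. Pure Appl. Algebra \textbf{5} (1974), 1--50.

\bibitem{NT} B. Ndombol and J.-C. Thomas, \emph{On the cohomology algebra of free loop spaces}, Topology \textbf{41} (2002), 85--106.

\bibitem{San} S. Saneblidze, \emph{Filtered Hirsch algebras}, arXiv:0707.2165.

\bibitem{Smith} L. Smith, \emph{The Eilenberg--Moore spectral sequence and the mod $2$ cohomology of certain free loop spaces}, Illinois J. Math. \textbf{28} (1984), 516--522.

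\bibitem{Toda} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
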